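\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Blaschke--Santal\'o inequalities for costs\\
by symmetrization in opposite orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Blaschke--Santal\'o inequality for costs due
to Kolesnikov, Livshyts and Rotem. The two functions in the inequality are
symmetrized separately along the coordinate axes, in opposite orders. An
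induction on the discrete cube shows that they still satisfy the cost
constraint, and one application of the Pr\'ekopa--Leindler inequality
finishes the proof. The argument uses no convexity of the functions, and
it works under a weaker condition on the cost.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\R^n$ be a convex body with $K=-K$, and let $K^\circ$ be its
polar. Blaschke \cite{Blaschke} and Santal\'o \cite{Santalo} showed that
\begin{equation}\label{eq:BS}
 |K|\,|K^\circ|\le|B_2^n|^2.
\end{equation}
The functional form, due to Ball \cite{Ball}, reads
\begin{equation}\label{eq:Ball}
 \int e^{-\phi}\int e^{-\phi^*}\le(2\pi)^n,
\end{equation}
where $\phi$ is even and $\phi^*$ is its Legendre transform.

Proofs of \eqref{eq:BS} by symmetrization were given by Saint Raymond
\cite{SaintRaymond}, Ball \cite{Ball}, and Meyer and Pajor
\cite{MeyerPajor}. In the last two, one replaces $K$ by a Steiner
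symmetral, takes the polar again, and applies the Brunn--Minkowski
inequality to its sections. After one step in each coordinate the body
is unconditional; see Milman and Yehudayoff \cite{MY}. That case follows
from the multiplicative Pr\'ekopa--Leindler inequality, as in Fradelizi
and Meyer \cite{FM}. This scheme has been adapted to weights by
Colesanti, Kolesnikov, Livshyts and Rotem \cite{CKLR}, and to several
bodies by Kalantzopoulos and Saroglou \cite{KS} and Kolesnikov
\cite{Kolesnikov}.

There are also proofs of \eqref{eq:Ball} by induction on the dimension
\cite{LehecDirect}, by partitions \cite{LehecPartitions}, by heat flow
\cite{NT}, and by stochastic calculus \cite{CFM,LehecStochastic}. These
rely on the linear structure of the inner product.

Kolesnikov, Livshyts and Rotem \cite{KLR} recently extended
\eqref{eq:Ball} to a class of costs $c(x,y)$, which are allowed to equal
$-\infty$. The role of $\phi^*$ is played by
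\[
 \phi^c(y)=\sup\{c(x,y)-\phi(x):\ \phi(x)<\infty\}.
\]
They make two hypotheses. The first involves an exponent $p>1$ and a
potential $V$, and asks that
\begin{equation}\label{eq:lower}
 c(x,y)\ge pV\bigl(x^{1/p}y^{(p-1)/p}\bigr)
\end{equation}
whenever $x$ and $y$ lie in one open orthant. The geometric mean is taken
coordinatewise, with the signs of that orthant. For the second, single
out a coordinate and write $x=(X,s)$, $y=(Y,t)$, where $s,t$ are the
entries in that coordinate. The \emph{Steiner condition} is that
\begin{equation}\label{eq:SC}
 c\Bigl(\bigl(X,\tfrac{s_2-s_1}2\bigr),\bigl(\tfrac{Y_1+Y_2}2,t\bigr)\Bigr)
 \le\tfrac12c\bigl((X,s_2),(Y_1,t)\bigr)
   +\tfrac12c\bigl((X,s_1),(Y_2,-t)\bigr)
\end{equation}
for all $X,Y_1,Y_2\in\R^{n-1}$ and $s_1,s_2,t\in\R$.

\begin{theorem}[{\cite[Theorem~1.1]{KLR}}]\label{thm:KLR}
Fix $p>1$ and an unconditional measurable $V:\R^n\to\R$ with
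$0<\int e^{-V}<\infty$. Assume that the cost obeys \eqref{eq:lower} in
each orthant and \eqref{eq:SC} in each coordinate, and that
$c(-x,-y)=c(x,y)$. If $\phi$ is even, proper, convex, coercive and lower
semicontinuous, with $\int e^{-\phi}>0$ and $\phi^c$ measurable, then
\[
 \left(\int e^{-\phi}\right)^{1/(p-1)}\int e^{-\phi^c/(p-1)}
 \le\left(\int e^{-V}\right)^{p/(p-1)}.
\]
\end{theorem}

Our aim is a simpler proof of this theorem. The proof needs only the
\emph{weak Steiner condition}
\begin{equation}\label{eq:WSC}
 c\Bigl(\bigl(X,\tfrac{s_2-s_1}2\bigr),\bigl(\tfrac{Y_1+Y_2}2,t\bigr)\Bigr)
 \le\max\Bigl\{c\bigl((X,s_2),(Y_1,t)\bigr),\
               c\bigl((X,s_1),(Y_2,-t)\bigr)\Bigr\},
\end{equation}
and it gives the following statement. We write $Q=(0,\infty)^n$ and use
the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:main}
Fix $p>1$ and an unconditional measurable $V:\R^n\to(-\infty,\infty]$ with
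$\int e^{-V}<\infty$. Let $c:\R^n\times\R^n\to[-\infty,\infty]$ obey
\eqref{eq:lower} for $x,y\in Q$ and \eqref{eq:WSC} in each coordinate.
If $f,g:\R^n\to[0,\infty]$ are measurable, $g$ is even, and
\begin{equation}\label{eq:constraint}
 f(x)\,g(y)^{p-1}\le e^{-c(x,y)}\qquad\text{for all }x,y\in\R^n,
\end{equation}
then
\[
 \int f\left(\int g\right)^{p-1}\le\left(\int e^{-V}\right)^p.
\]
\end{theorem}

To obtain Theorem~\ref{thm:KLR}, note that \eqref{eq:SC} implies
\eqref{eq:WSC}, and take $f=e^{-\phi}$ and $g=e^{-\phi^c/(p-1)}$. The
definition of $\phi^c$ gives \eqref{eq:constraint}, and $g$ is even
because $\phi$ is even and $c(-x,-y)=c(x,y)$. Convexity, coercivity and
semicontinuity of $\phi$ are not needed.

As far as we know, the only earlier proof of Theorem~\ref{thm:KLR} is the
one in \cite{KLR}, which follows the scheme described above. It
symmetrizes $\phi$ in one coordinate, forms the $c$-transform of the new
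potential, and compares the two transforms by Pr\'ekopa--Leindler on every
pair of opposite slices. This is repeated $n$ times, keeping the
potential convex and assuming each new transform measurable. A further
Pr\'ekopa--Leindler argument handles the unconditional case.

We keep that last step and replace the reduction. We symmetrize $f$ in
the coordinates $n,\dots,1$ and, separately, $g$ in the coordinates
$1,\dots,n-1$. Neither integral decreases, by Fubini's theorem. The new
observation is that, because the orders are opposite, the resulting pair
still satisfies \eqref{eq:constraint}. This is a pointwise fact about
$2^n$ pairs of points. The intermediate transforms and all $n$ rounds of
Pr\'ekopa--Leindler on slices disappear.

Two ingredients have close precedents. Courtade, Fathi and Mikulincer
\cite{CFM} pair a process adapted to a Brownian motion with one adapted
to its time reversal; see also Lehec \cite{LehecStochastic}. For the
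inner product, Lemma~\ref{lem:cube} below is a discrete analogue of their
device, with coordinates in place of time. Also, the configurations we
call cubes, and their link with coordinatewise compression, have
counterparts in the order-shattered sets of Anstee, R\'onyai and Sali
\cite{ARS} and the shattered trees of Rakhlin, Sridharan and Tewari
\cite{RST}. No result from these papers or from \cite{KLR} is used.

Section~\ref{sec:prelim} recalls the Pr\'ekopa--Leindler inequality.
The proof occupies Sections~\ref{sec:cube} and~\ref{sec:proof}, and
Section~\ref{sec:examples} contains two examples.

\section{Preliminaries}\label{sec:prelim}

Measurability and integration refer to Lebesgue measure. We call a
function unconditional when it is even in each variable separately.

The Pr\'ekopa--Leindler inequality \cite{Prekopa,Leindler} says that if
$0<\lambda<1$ and nonnegative integrable functions $F,G,H$ on $\R^n$
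satisfy $F(u)^\lambda G(v)^{1-\lambda}\le H(\lambda u+(1-\lambda)v)$ for
all $u,v$, then $(\int F)^\lambda(\int G)^{1-\lambda}\le\int H$. Take
$\lambda=1/p$ and $F(u)=f(e^{u_1},\dots,e^{u_n})e^{u_1+\dots+u_n}$, and
define $G,H$ from $g,h$ in the same way. We get the familiar
multiplicative form: for nonnegative integrable $f,g,h$,
\begin{equation}\label{eq:PL}
 f(x)g(y)^{p-1}\le h\bigl(x^{1/p}y^{(p-1)/p}\bigr)^p\ \text{ on }Q\times Q
 \quad\Longrightarrow\quad
 \int_Qf\left(\int_Qg\right)^{p-1}\le\left(\int_Qh\right)^p.
\end{equation}

A \emph{step function} will mean a function $f:\R^n\to[0,\infty)$ with
finitely many values such that $\{f\ge r\}$ is compact for every $r>0$.
By inner regularity, the integral of a nonnegative measurable function is
the supremum of the integrals of the step functions below it. For an even
function these can be taken even, on replacing a step function $g_0$ by
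$\max\{g_0(y),g_0(-y)\}$.

\section{A cost inequality on the discrete cube}\label{sec:cube}

Let $a,b\in\R^n$. A map $x:\{-1,1\}^n\to\R^n$ is a \emph{forward cube of
size $a$} if, for each $i$,
\[
 x_i(\eps)-\eps_ia_i\quad\text{depends only on }\eps_1,\dots,\eps_{i-1}.
\]
A map $y:\{-1,1\}^n\to\R^n$ is a \emph{backward cube of size $b$} if, for
each $i$,
\[
 y_i(\eps)-\eps_ib_i\quad\text{depends only on }\eps_{i+1},\dots,\eps_n.
\]
Dependence on an empty list means that the expression is constant. We say
that $y$ is odd if $y(-\eps)=-y(\eps)$.

\begin{lemma}\label{lem:cube}
Let $c$ obey \eqref{eq:WSC} in each coordinate. If $x$ is a forward cube
of size $a$ and $y$ is an odd backward cube of size $b$, then
\[
 c(a,b)\le\max_\eps c\bigl(x(\eps),y(\eps)\bigr).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. The function
$y_n(\eps)-\eps_nb_n$ is constant and odd, hence zero. So for
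$\delta\in\{-1,1\}^{n-1}$ we can write
\[
 x(\delta,\pm1)=\bigl(X(\delta),\,m(\delta)\pm a_n\bigr),\qquad
 y(\delta,\pm1)=\bigl(Y_\pm(\delta),\,\pm b_n\bigr).
\]
With $Y=(Y_++Y_-)/2$, condition \eqref{eq:WSC} in the last coordinate gives
\begin{equation}\label{eq:step}
 c\bigl((X(\delta),a_n),(Y(\delta),b_n)\bigr)
 \le\max_\pm c\bigl(x(\delta,\pm1),y(\delta,\pm1)\bigr).
\end{equation}
Here $X$ is a forward cube of size $(a_1,\dots,a_{n-1})$. Both $Y_\pm$,
and hence $Y$, are backward cubes of size $(b_1,\dots,b_{n-1})$, and $Y$
is odd because $Y_\pm(-\delta)=-Y_\mp(\delta)$. The cost
$c((\,\cdot\,,a_n),(\,\cdot\,,b_n))$ on $\R^{n-1}$ inherits
\eqref{eq:WSC}. By induction, the left side of \eqref{eq:step} is at
least $c(a,b)$ for some $\delta$.
\end{proof}

\begin{remark}
For the inner product there is a one-line explanation. If the signs are
uniformly random, then $\eps_i$, $x_i-\eps_ia_i$ and $y_i-\eps_ib_i$ are
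independent and the last has mean zero, so $\mathbb E\ip xy=\ip ab$.
\end{remark}

\section{Opposite symmetrizations and the proof of the main theorem}
\label{sec:proof}

For a step function $f$, write $x=(X,s)$ with $s=x_j$ and set
\begin{equation}\label{eq:S}
 S_jf(X,s)=\max_{m\in\R}\ \min_{\eps=\pm1}f(X,m+\eps s).
\end{equation}
The maximum exists since $f$ has finitely many values. The function
$S_jf$ is even in $x_j$, and $S_j$ commutes with every change of signs of
the coordinates. When the level sets of $f$ are convex, $S_jf$ is the
usual Steiner symmetral.

\begin{lemma}\label{lem:mass}
If $f$ is a step function, then so is $S_jf$, and $\int S_jf\ge\int f$.
\end{lemma}

\begin{proof}
The values of $S_jf$ are among those of $f$. For $r>0$, the set
\[
 \{S_jf\ge r\}
 =\bigl\{\bigl(X,\tfrac{s_2-s_1}2\bigr):\ f(X,s_1)\ge r,\ f(X,s_2)\ge r\bigr\}
\]
is a continuous image of a compact set. Suppose $A=\{s:f(X,s)\ge r\}$ is
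nonempty. The fiber of $\{S_jf\ge r\}$ over $X$ contains
$\frac12(A-\min A)\subset[0,\infty)$ and its reflection, so it has measure
at least $|A|$. Integrate over $X$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Decreasing $f$ and $g$ preserves \eqref{eq:constraint}, so we may assume
that they are step functions, with $g$ even. Put
\[
 \tilde f=S_1S_2\cdots S_nf,\qquad \tilde g=S_{n-1}\cdots S_2S_1g,
\]
where $\tilde g=g$ if $n=1$. Then $\tilde f$ is unconditional. So is
$\tilde g$, since it is even and is also even in each of the first $n-1$
variables.

Fix $a,b\in\R^n$. Written out, the definitions are
\begin{align*}
 \tilde f(a)&=\max_{m_1}\min_{\eps_1}\cdots\max_{m_n}\min_{\eps_n}
   f(m_1+\eps_1a_1,\dots,m_n+\eps_na_n),\\
 \tilde g(b)&=\max_{\ell_{n-1}}\min_{\eps_{n-1}}\cdots\max_{\ell_1}\min_{\eps_1}
   g(\ell_1+\eps_1b_1,\dots,\ell_{n-1}+\eps_{n-1}b_{n-1},b_n).
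\end{align*}
Choose the maximizers from left to right, each as a function of the signs
to its left. The first line gives a forward cube $x$ of size $a$ with
$f(x(\eps))\ge\tilde f(a)$ for all $\eps$. The second gives points
$y(\eps)$, indexed by the $\eps$ with $\eps_n=1$, such that
$g(y(\eps))\ge\tilde g(b)$. For $\eps_n=-1$ put $y(\eps)=-y(-\eps)$. Then
$y$ is an odd backward cube of size $b$, and the bound on $g$ holds for
all $\eps$ because $g$ is even. For the $\eps$ supplied by
Lemma~\ref{lem:cube},
\[
 \tilde f(a)\,\tilde g(b)^{p-1}
 \le f(x(\eps))\,g(y(\eps))^{p-1}
 \le e^{-c(x(\eps),y(\eps))}\le e^{-c(a,b)}.
\]

By \eqref{eq:lower}, we may now apply \eqref{eq:PL} to $\tilde f$,
$\tilde g$ and $h=e^{-V}$. All three are unconditional, so together with
Lemma~\ref{lem:mass} this gives
\[
 \int f\left(\int g\right)^{p-1}
 \le2^{np}\int_Q\tilde f\left(\int_Q\tilde g\right)^{p-1}
 \le2^{np}\left(\int_Qe^{-V}\right)^p
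 =\left(\int e^{-V}\right)^p.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The classical inequalities]
The inner product satisfies \eqref{eq:SC} with equality. Hence
$c(x,y)=u(\ip xy)$ satisfies \eqref{eq:WSC} for every nondecreasing
$u:\R\to(-\infty,\infty]$, convex or not. It also satisfies
\eqref{eq:lower} with $p=2$ and $V(z)=\frac12u(|z|^2)$. The choice
$u(t)=t$ gives \eqref{eq:Ball}. If $u=0$ on $(-\infty,1]$ and $u=\infty$
elsewhere, then $f=\mathbf1_K$ and $g=\mathbf1_{K^\circ}$ give
\eqref{eq:BS}. A general $u$ gives the inequality of \cite{FM} for an
even function and a nonincreasing profile.
\end{example}

\begin{example}[The order matters]
Let $n=p=2$, $c(x,y)=\ip xy$ and $0<\tau<1$. Take $f=e^{-\phi}$ and
$g=e^{-\phi^*}$, where
\[
 2\phi(x)=(1-\tau^2)x_1^2+(x_2+\tau x_1)^2,\qquad
 2\phi^*(y)=\frac{(y_1-\tau y_2)^2}{1-\tau^2}+y_2^2.
\]
Formula \eqref{eq:S} makes sense for these functions, and yields
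\[
 -2\log\tilde f(x)=(1-\tau^2)x_1^2+x_2^2,\qquad
 -2\log\tilde g(y)=\frac{y_1^2}{1-\tau^2}+y_2^2.
\]
The new potentials are again Legendre transforms of each other. If instead
$g$ is symmetrized in the same order as $f$, we get
$-2\log S_1S_2g(y)=y_1^2+y_2^2/(1-\tau^2)$. Then \eqref{eq:constraint}
fails at $x=y=(1,0)$, where its left side is $e^{-1+\tau^2/2}$ and its
right side is $e^{-1}$.
\end{example}

\end{document}
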